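\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{WY}{Theorem (Wang and Young)}
\newcommand{\eps}{\varepsilon}

\title{Proof of a chaotic attractor, its additional branch and its template in a model of unemployment, inflation and exchange rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meneceur, Lignon and Rosalie fitted three differential equations to French economic data. Numerically, they found a chaotic attractor with the R\"ossler template and an additional branch in its first return map. We prove that these phenomena occur in their model, without computer assistance. The unemployment and inflation equations are kept exactly as fitted, and the two coefficients of the exchange rate equation are taken large. The return map then converges, with all its derivatives, to the Ricker map. For a non-null set of coefficients, almost every trajectory in a trapping region is chaotic and is distributed according to a single SRB measure. The additional branch and its transition rules are obtained in closed form, together with a formula for the linking number of any two periodic orbits. Every finite link of the R\"ossler template that omits the boundary orbit $(0)$ occurs in one of these attractors. The fitted values of the two exchange rate coefficients are not covered.
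\end{abstract}

\section{Introduction}

Irregular economic fluctuations may have a deterministic origin \cite{BB}. Global modelling explores this possibility by extracting polynomial differential equations from time series \cite{GPoM}. The resulting attractors can be compared through their templates, which describe how periodic orbits are knotted and linked \cite{BW,Gilmore}.

Meneceur, Lignon and Rosalie \cite{MLR} applied this programme to unemployment, inflation and the nominal exchange rate. Their attractor has a unimodal first return map with an additional branch. From a study of the R\"ossler system, they argued that this branch can be ignored. They then identified the template with that of the R\"ossler attractor \cite{LDM}, using six linking numbers between four orbits. These conclusions rest on simulation, which can neither exclude a stable orbit of long period nor control the orbits that were not extracted. We know of no earlier proof of chaos in this model.

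The closest rigorous results concern the R\"ossler system and are computer-assisted. Zgliczy\'nski \cite{Zg} established symbolic dynamics. Caby \cite{Caby} recently obtained Sinai--Ruelle--Bowen (SRB) measures very near the classical parameters. These measures live on small attractors born at a homoclinic tangency, which are not identified with the attractor seen in simulations.

Our aim is to prove the three conclusions of \cite{MLR} in a whole trapping region: chaos (Theorem~\ref{th:chaos}), the additional branch (Theorem~\ref{th:branch}) and the template (Theorem~\ref{th:template}). The topological results hold for orbits of arbitrarily high period. Eight of the ten fitted coefficients are unchanged. The other two are taken large, so that the exchange rate adjusts quickly.

The main step is the computation of the return map in this regime (Theorem~\ref{th:return}). It involves a delayed loss of stability, akin to the entry--exit phenomenon \cite{DS}. We then apply the theory of Wang and Young \cite{WY01,WY08,WY13}, a strategy used for relaxation oscillators in \cite{GWY}. The topological argument uses the known relation between twist maps and braids whose crossings all have one sign \cite{GVV,CV}.

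\section{Topological characterisation method}

\subsection{Template and scalar sequences}\label{sec:braids}

Let $(X,Y,W)$ be positively oriented coordinates, with $X=R\cos\theta$ and $Y=R\sin\theta$. We consider flows along which $\theta$ increases. An increasing function $u$ of $R$ measures position from the inside to the outside, and a periodic orbit gives a periodic sequence $(u_n)$ on a section $\theta=\text{const}$.

A finite, shift-invariant family of periodic sequences is called \emph{transverse} if any two distinct members satisfy
\[
u_n=\tilde u_n\ \Longrightarrow\ (u_{n-1}-\tilde u_{n-1})(u_{n+1}-\tilde u_{n+1})<0 .
\]
Such a family defines a closed braid. During the first half of a revolution, a strand moves linearly from $u_n$ to $u_{n+1}$ at height $W=u_n-u_{n+1}$. During the second half, its height changes linearly to $u_{n+1}-u_{n+2}$. Transversality prevents collisions, so a continuous path of transverse families gives an isotopy.

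At each crossing the upper strand moves inwards relative to the lower one, which makes the crossing negative. Hence
\begin{equation}\label{eq:lk}
lk(\mathcal O,\tilde{\mathcal O})=-\tfrac12\,\#\bigl\{(i,j):\ (u_i-\tilde u_j)(u_{i+1}-\tilde u_{j+1})<0\ \text{ or }\ u_i=\tilde u_j\bigr\},
\end{equation}
where $i$ and $j$ run over one period of each orbit.

Suppose that the sequences are cycles of a unimodal map, increasing on branch $0$ and decreasing on branch $1$. Strands of branch $0$ do not cross each other, strands of branch $1$ make a negative half twist, and branch $1$ lies over branch $0$. The braid is then the link drawn by these cycles on the horseshoe template \cite{HW}, in the handedness of the R\"ossler attractor. In the convention of \cite{MLR}, its linking matrix is
\[
L=\begin{bmatrix}0&-1\\-1&-1\end{bmatrix}.
\]
We say that a link isotopic to such a braid is \emph{carried by $L$}.

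\subsection{Return maps with several layers}

The following lemma, a variant of the constructions in \cite{GVV,CV}, applies whatever the number of layers in the section. Let $I$ be a compact interval and $Q=I\times I$.

\begin{lemma}\label{lem:braid}
Let $\iota(u,v)=(u,W(u,v))$, with $\partial_vW<0$, embed $Q$ in a section. Assume that:
\begin{enumerate}
\item[(i)] one revolution maps $\iota(Q)$ into itself by $T(u,v)=(v,H(u,v))$, with $\partial_uH<0$;
\item[(ii)] some vector tangent to $\iota(Q)$, transported from section to section, has a positive $u$-component throughout this revolution.
\end{enumerate}
Then every finite union of periodic orbits through $\iota(Q)$ is isotopic to the closed braid of its sequences $(u_n)$. In particular, \eqref{eq:lk} holds.
\end{lemma}

\begin{proof}
The sequences satisfy $u_{n+1}=H(u_{n-1},u_n)$, so they are transverse by (i). The flow gives a path of embeddings of $Q$ in the $(u,W)$ half-plane, from $\iota$ to $\iota\circ T$. We construct a second such path.

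Put $\kappa(u,v)=(u,u-v)$ and interpolate linearly from $\iota$ to $\kappa$. Continue, for $0\le t\le1$, with
\[
\bigl((1-t)u+tv,\ u-v\bigr)\quad\text{and then}\quad
\bigl(v,\ (1-t)(u-v)+t(v-H(u,v))\bigr).
\]
The first map is a shear, and the second is an embedding because $\partial_uH<0$. Finally, interpolate linearly from $\kappa\circ T$ to $\iota\circ T$. On a finite invariant set the first and last steps cancel when the braid is closed, and what remains is the braid of the sequences.

The space of smooth embeddings of $Q$ in a plane, with given orientation, is homotopy equivalent to a circle. The equivalence is given by the direction of the image of one tangent vector. Let $(\xi_1,\xi_2)$ be the vector of (ii), in the coordinates $(u,v)$. Its initial and final $u$-components are $\xi_1>0$ and $\xi_2>0$. Along the second path its $u$-component is a convex combination of these. The vector thus stays in the same half-plane along both paths. The paths are therefore homotopic with fixed ends, and they define the same braid.
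\end{proof}

\subsection{A criterion for chaos}

An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. We use the following special case of the theory of rank one attractors.

\begin{WY}
Let $f_r:I\to\operatorname{int}I$ be a smooth family of maps with one critical point, which is non-degenerate. Assume that at $r=\hat r$:
\begin{enumerate}
\item[(W1)] the Schwarzian derivative is negative, all cycles are repelling, and the orbit of the critical value stays away from the critical point;
\item[(W2)] the critical value and its continuation (the point that keeps the same itinerary as $r$ varies) have different derivatives with respect to $r$.
\end{enumerate}
Let $T_{r,m}$ be embeddings of $I\times[-\delta,\delta]$ into itself that converge, as $m\to\infty$, to $(u,\zeta)\mapsto(f_r(u)+\zeta,0)$ in the $C^3$ topology in $(u,\zeta,r)$. Fix a neighbourhood of $\hat r$. For large $m$, it contains a set of positive measure of values of $r$ for which $T_{r,m}$ has an SRB measure.

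Assume also that the ratio of the Jacobians of $T_{r,m}$ at any two points is uniformly bounded. Then this measure is unique, and Lebesgue-almost every point is generic for it and has a positive Lyapunov exponent.
\end{WY}

Existence is proved in \cite{WY01,WY08}. The second part combines the basin property with the bound of the number of ergodic SRB measures by the number of critical points. It is proved in \cite{WY01} under a stronger condition on the Jacobian, and in \cite{WY13} under the one stated here.

We also use standard facts on interval maps \cite{dMvS}. For a unimodal map with negative Schwarzian derivative, a non-repelling cycle attracts the critical point or an end point (Singer). If all cycles of such a map are repelling and the critical point is non-degenerate, itineraries separate points (Guckenheimer). For a $C^2$ map, a compact invariant set without critical points or non-repelling cycles is uniformly expanding (Ma\~n\'e).

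\section{Economic model and chaotic solution}

\subsection{Model}

Let $x$, $y$ and $z$ be normalised unemployment, inflation and exchange rate. The model of \cite{MLR} is
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\dot x&=F(y,z):=-a_0+a_1z+a_2z^2+a_3y-a_4yz,\\
\dot y&=b_1z-b_2z^2-b_3x,\\
\dot z&=-c_1xz+c_2xy.
\end{aligned}\right.
\end{equation}
The fitted coefficients are, after rounding,
\begin{gather*}
(a_0,\dots,a_4)=(15.22,\ 12.62,\ 12.29,\ 38.21,\ 51.33),\\
(b_1,b_2,b_3)=(11.32,\ 11.18,\ 4.60),\qquad (c_1,c_2)=(5.16,\ 10.53).
\end{gather*}
From now on, the $a_i$ and $b_i$ are \emph{any} fixed positive numbers with
\begin{equation}\label{eq:cond}
a_1a_3<a_0a_4 .
\end{equation}
The fitted ones qualify, since $13\cdot39<15\cdot51$. Only $c_1$ and $c_2$ vary.

Put $\eps=c_2/c_1$. For small $\eps$, the equation $F(y,\eps y)=0$ has an analytic solution $y_*=a_0/a_3+O(\eps)$. It gives an equilibrium with $z_*=\eps y_*$ and $x_*=(b_1z_*-b_2z_*^2)/b_3$. With the partial derivatives of $F$ taken at this point, set
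\[
\nu=F_y+\eps F_z,\qquad \omega=\sqrt{b_3\nu},\qquad \ell=b_3x_*/\omega,\qquad \Lambda=c_1x_*/\omega .
\]
For small $\eps>0$, both $x_*$ and $\ell$ are positive and of order $\eps$. The change of variables
\[
x=x_*(1-X),\qquad y=y_*+\ell Y,\qquad z=z_*+\eps\ell(Y-W)
\]
therefore preserves orientation. Let $\tau$ be time multiplied by $\omega$. In this time, \eqref{eq:model} becomes
\begin{align*}
X'&=-Y+\frac{\eps F_z}{\nu}W+\frac{\eps\ell}{\nu}(Y-W)\bigl(a_4Y-a_2\eps(Y-W)\bigr),\\
Y'&=X+\frac{\eps(b_1-2b_2z_*)}{\omega}(Y-W)-\frac{b_2\eps^2\ell}{\omega}(Y-W)^2,\\
W'&=Y'-\Lambda(1-X)W .
\end{align*}
Define $\alpha=b_1/\sqrt{a_3b_3}$ and $\beta=(a_0a_4-a_1a_3)/a_3^2$, which are both positive. In polar coordinates, for $R$ near $1$,
\begin{equation}\label{eq:polar}
\begin{aligned}
R'&=\eps\alpha R\sin^2\theta-\eps W(\beta\cos\theta+\alpha\sin\theta)+O\bigl(|\eps|^2(1+|W|)^2\bigr),\\
\theta'&=1+\eps\alpha\sin\theta\cos\theta+O\bigl(|\eps W|+|\eps|^2(1+|W|)^2\bigr).
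\end{aligned}
\end{equation}

The radius grows slowly, and $W$ is strongly damped as long as $X<1$. Once the oscillation reaches $X>1$, the variable $W$ produces a spike that reduces the radius. To balance these effects, take a large real number $m$ and a parameter $r$, and set
\begin{equation}\label{eq:scaling}
E=\frac{2m^2}{3},\qquad \sigma^2=\frac{\alpha}{2\beta}e^{-E},\qquad
\eps=\frac{r\sigma^2}{2\pi\alpha},\qquad \Lambda=\frac1{m\sigma^3}.
\end{equation}
This determines $c_1=\Lambda\omega/x_*$ and $c_2=\eps c_1$, which are of order $e^{5m^2/3}/m$ and $e^{m^2}/m$. We use the variables $U$ and $V$ defined by
\[
R=1+\tfrac12\sigma^2(m^2+U),\qquad W=\sigma V .
\]
The Poincar\'e section is the half-plane $\mathcal P=\{\theta=-m\sigma\}$. Its coordinates $(u,s)$ are given by $U=u$ and $V=\sqrt{2\pi}\,(\frac12+s)$.

\subsection{One revolution}

We take $\theta$ as a real independent variable. The equations are holomorphic in $(U,V,r)$, so complex data are allowed. Let $\Phi$ be the standard normal distribution function.

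\begin{lemma}\label{lem:turn}
Let $(u,s,r)$ range over a bounded subset of $\mathbb C^3$. For large $m$, the solution starting on $\mathcal P$ exists for $-m\sigma\le\theta\le2\pi-m\sigma$, and
\begin{gather}
U(\theta)=u-r(1+s)e^u\,\Phi\Bigl(\frac\theta\sigma-m\Bigr)+\frac r\pi\int_0^\theta\sin^2\varphi\,d\varphi+o(1),\label{eq:U}\\
V(2\pi-m\sigma)=\sqrt{\pi/2}+o(1).\label{eq:V}
\end{gather}
The errors, and each of their derivatives in $(u,s,r)$, tend to zero uniformly as $m\to\infty$. Moreover $W=O(1/\sigma)$ and $\int|W|\,d\theta=O(1)$, and $W=O(\sigma)$ on $[2m\sigma,2\pi-2m\sigma]$.
\end{lemma}

\begin{proof}
Let $M=1+\sup(|u|+|r(1+s)e^u|+|r|)$. We work on the maximal interval on which $|U|<M$ and $|W|<\sigma^{-3/2}$. Constants may depend on $M$. Note that $\sigma$ is smaller than any power of $1/m$. By \eqref{eq:polar}, we have $\theta'=1+O(\sigma^{1/2})$ and
\begin{align}
\frac{dU}{d\theta}&=\frac r\pi\Bigl[\sin^2\theta-\Bigl(\frac\beta\alpha\cos\theta+\sin\theta\Bigr)W\Bigr]+O\bigl(\sigma^{1/2}(1+|W|)\bigr),\label{eq:dU}\\
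\frac{dW}{d\theta}&=\Lambda(R\cos\theta-1)\bigl(1+O(\sigma^{1/2})\bigr)W+\cos\theta+O(\sigma^{1/2}).\label{eq:dW}
\end{align}
For $\theta=\sigma t$ modulo $2\pi$, with $|t|\le2m$, these equations give
\begin{align}
\frac{dU}{dt}&=-\Bigl(\frac r{2\pi}+O(\sigma^{1/2})\Bigr)e^{-E}V+O(\sigma),\label{eq:inU}\\
\frac{dV}{dt}&=\Bigl(\frac{m^2-t^2+U}{2m}+O(m\sigma^{1/2})\Bigr)V+1+O(\sigma^{1/2}).\label{eq:inV}
\end{align}
The primitive of $(m^2-t^2)/(2m)$ that vanishes at $-m$ is
\[
A(t)=\frac{(t+m)^2(2m-t)}{6m}=E-\frac{(t-m)^2(t+2m)}{6m}.
\]
These two expressions show that:
\begin{enumerate}
\item[(a)] $A\ge(t+m)^2/6$ on $[-2m,m]$, and $A\ge\frac{2m}3(2m-t)$ on $[m,2m]$;
\item[(b)] $A-E\le-(t-m)^2/6$ on $[-m,2m]$;
\item[(c)] $A(-m+\eta)\to\eta^2/2$ and $A(m+\eta)-E\to-\eta^2/2$, locally uniformly in $\eta$.
\end{enumerate}

\emph{Step 1: the spike, $-m\le t\le2m$.} Variation of constants in \eqref{eq:inV} gives
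\begin{equation}\label{eq:voc}
V(t)=e^{A(t)+B(t)}\Bigl[V(-m)+\int_{-m}^te^{-A-B}\bigl(1+O(\sigma^{1/2})\bigr)\Bigr],
\end{equation}
where $B(t)=\frac1{2m}\int_{-m}^tU+o(1)$ is bounded. By (a), the bracket is bounded, so $|V|\le Ce^{A}$. By (b) and \eqref{eq:inU},
\begin{equation}\label{eq:dom}
e^{-E}|V(t)|\le Ce^{-(t-m)^2/6},\qquad
|U(t)-u|\le C\int_{-\infty}^{t-m}e^{-\eta^2/6}d\eta+O(m\sigma).
\end{equation}
Let $t=m+\eta$ with $\eta$ bounded. The second estimate gives $\int_{-m}^t|U-u|=O(1)$, hence $B(t)=u+o(1)$. At bounded distance from $-m$ we have $B=o(1)$. By (a), (c) and dominated convergence, the bracket in \eqref{eq:voc} therefore tends to $V(-m)+\sqrt{\pi/2}=\sqrt{2\pi}(1+s)$. Thus
\[
e^{-E}V(m+\eta)=\sqrt{2\pi}\,(1+s)\,e^u\,e^{-\eta^2/2}+o(1).
\]
We integrate \eqref{eq:inU}, using \eqref{eq:dom} for the tails. This gives
\[
U(t)=u-r(1+s)e^u\Phi(t-m)+o(1)
\]
uniformly, which is \eqref{eq:U} on this arc. Since $\sigma^2e^E$ is constant, \eqref{eq:dom} gives $W=O(1/\sigma)$ and $\int|W|\,d\theta=O(1)$. Since $A(2m)=0$, we also have $V(2m)=O(1)$.

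\emph{Step 2: the slow arc, $2m\sigma\le\theta\le2\pi-2m\sigma$.} Here $1-\cos\theta\ge(2+o(1))m^2\sigma^2$, while $|R-1|\le(\frac12+o(1))m^2\sigma^2$. The coefficient of $W$ in \eqref{eq:dW} therefore has real part at most $-\Lambda m^2\sigma^2=-m/\sigma$. The forcing has modulus at most $2$, so
\[
|W|\le\max\bigl(|W(2m\sigma)|,\,2\sigma/m\bigr)=O(\sigma).
\]
Integration of \eqref{eq:dU} extends \eqref{eq:U} to this arc.

\emph{Step 3: the return, $\theta=2\pi+\sigma t$ with $-2m\le t\le-m$.} Now
\[
V(t)=e^{A(t)-E+O(1)}V(-2m)+\int_{-2m}^te^{A(t)-A(\xi)+O((t-\xi)/m)}(1+o(1))\,d\xi ,
\]
with $V(-2m)=O(1)$ by Step 2. As $A$ decreases on this arc, $V=O(m)$, and $U$ changes by $o(1)$. At $t=-m$, properties (a) and (c) give \eqref{eq:V} by dominated convergence.

In all three steps $|U|\le M-1+o(1)$ and $W=O(1/\sigma)$. The maximal interval is thus the whole revolution. The errors are holomorphic in $(u,s,r)$, so Cauchy's inequalities on a larger bounded set control their derivatives.
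\end{proof}

\subsection{Return map}

The Ricker map \cite{Ricker}, in a logarithmic variable, is
\[
f_r(u)=u+r(1-e^u).
\]
It is concave, with a non-degenerate maximum at $u_c=-\ln r$. Its Schwarzian derivative is $-p(1+p/2)/(1-p)^2<0$, where $p=re^u$.

Fix a compact interval $J\subset(1,\infty)$. Choose $I=[u_-,u_+]$ such that $u_+>f_r(u_c)$ and $u_-<\min(u_c,f_r(u_+))$ for all $r\in J$. Since $f_r(u_-)>u_-$, we have $f_r(I)\subset\operatorname{int}I$.

\begin{theorem}\label{th:return}
For large $m$ and all $r\in J$, the flow satisfies the hypotheses of Lemma~\ref{lem:braid} on a square in $\mathcal P$. Its return map $T(u,v)=(v,H(u,v))$ satisfies
\[
H(u,v)-f_r(v)\to0\quad\text{in every }C^k(Q\times J),\qquad
\det DT=-\partial_uH=e^{-2\pi\Lambda+O(1)} .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:turn}, the return map $(u,s)\mapsto(\hat u,\hat s)$ converges with all derivatives to $(f_r(u)-rse^u,\,0)$. On a large fixed range of $s$, the equation $\hat u(u,s)=v$ therefore has a unique solution $s(u,v)$ for every $(u,v)\in Q$. This solution converges with all derivatives, and $\partial_vs<0$. It defines $\iota$, and
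\[
H(u,v)=\hat u\bigl(v,\hat s(u,s(u,v))\bigr)\longrightarrow f_r(v).
\]
In particular $H(Q)\subset\operatorname{int}I$. For hypothesis (ii), take the vector $\partial_u$ at $(u,s)=(u_-,0)$. By \eqref{eq:U}, its $u$-component is always at least $1-re^{u_-}+o(1)>0$.

It remains to estimate the Jacobian. The divergence of \eqref{eq:model} is $-c_1x$, which is $-\Lambda(1-X)$ in the time $\tau$. The flux density $R\theta'$ tends to $1$, and $\partial_vs$ is bounded away from $0$ and $\infty$. Liouville's formula gives
\[
\det DT=\exp\Bigl(-\Lambda\int\frac{1-R\cos\theta}{\theta'}\,d\theta+O(1)\Bigr),
\]
with the integral taken over one revolution. Since $W=O(1/\sigma)$, equations \eqref{eq:polar} give
\begin{align*}
1/\theta'&=1-\eps\alpha\sin\theta\cos\theta+O(\sigma^2|W|+\sigma^3),\\
dR/d\theta&=\eps\alpha\sin^2\theta+O(\sigma^2|W|+\sigma^3).
\end{align*}
Treating the slow arc and its complement separately, the bounds of Lemma~\ref{lem:turn} give
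\[
\int\bigl(|\sin\theta|+|1-R\cos\theta|\bigr)|W|\,d\theta=O(m\sigma).
\]
The functions $\sin^3\theta$ and $(1-\cos\theta)\sin\theta\cos\theta$ have mean zero. Integrating by parts, we obtain
\begin{align*}
\int\frac{1-R\cos\theta}{\theta'}\,d\theta
&=\int(1-R\cos\theta)\,d\theta+O(m\sigma^3)\\
&=2\pi-\bigl[R\sin\theta\bigr]+\int\frac{dR}{d\theta}\sin\theta\,d\theta+O(m\sigma^3)
=2\pi+O(m\sigma^3).
\end{align*}
For the boundary term, $\sin\theta=-\sin(m\sigma)$ at both ends and $R$ changes by $O(\sigma^2)$. Finally, $\Lambda m\sigma^3=1$.
\end{proof}

We have $T^2(Q)\subset\operatorname{int}Q$. The forward trajectories from $\iota(Q)$ therefore fill a trapping region $\mathcal N$. Its attractor $\mathcal A$ consists of the trajectories through $\Omega=\bigcap_{n\ge0}T^n(Q)$.

\subsection{Chaotic solution}

The first two images of $u_c$ are
\[
q_1=r-1-\ln r,\qquad q_2=2r-1-\ln r-e^{r-1}.
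\]
For $u\le u_c$ we have
\begin{equation}\label{eq:step}
r-1\le f_r(u)-u<r .
\end{equation}
For $r\ge5/2$ we have $q_2<u_c$. The interval $K=[q_2,q_1]$ is then invariant, and \eqref{eq:step} shows that $f_r^n(I)=K$ for some $n$. Let $\phi$ be the inverse of the increasing branch of $f_r$, and let $p_j=\phi^j(0)$. By \eqref{eq:step}, $-jr<p_j\le-j(r-1)$ for $j\ge1$.

\begin{lemma}\label{lem:mis}
For each $k\ge1$, the equation $q_2=p_k$ has a solution $r_k$ at which (W1) and (W2) hold. Moreover $5/2<r_1<3$ and $r_k\to\infty$.
\end{lemma}

\begin{proof}
We have $q_2(5/2)>-3/2$ and $-4<q_2(3)<-3$, and $q_2/r\to-\infty$. The bounds on $p_k$ give solutions $r_1\in(5/2,3)$ and $r_k>3$ for $k\ge2$. They tend to infinity because $k(r_k-1)\le|q_2(r_k)|$.

At $r_k$, the critical point and both ends of $K$ land on the fixed point $0$, whose multiplier is $1-r<-1$. Singer's theorem on $K$ gives (W1).

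Since $f_r'(q_1)\ne0$, condition (W2) is equivalent to $\partial_rq_2\ne\partial_rp_k$. Differentiating $f_r(p_j)=p_{j-1}$ gives
\[
f_r'(p_j)\,\partial_rp_j=\partial_rp_{j-1}-(1-e^{p_j}),\qquad 0<f_r'(p_j)<1 .
\]
Hence $|\partial_rp_k|\le k/\Pi$, where
\[
\Pi=\prod_{j=1}^kf_r'(p_j)\ge1-r\sum_{j=1}^ke^{-j(r-1)} .
\]
On the other hand, $|\partial_rq_2|=e^{r-1}-2+1/r$. For $k=1$ we have $\Pi>0.44$, so $|\partial_rp_1|<2.3<e^{3/2}-2<|\partial_rq_2|$. For $k\ge2$ we have $r>3$ and $\Pi>1/2$, so
\[
|\partial_rp_k|<2k<k(r-1)\le|q_2|<|\partial_rq_2| .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:chaos}
Assume \eqref{eq:cond}, and let $J$ contain some $r_k$ in its interior. For every large $m$, there is a set of $r\in J$ of positive measure for which the following holds. The attractor $\mathcal A$ of \eqref{eq:model} carries a unique SRB measure, and Lebesgue-almost every trajectory in $\mathcal N$ is generic for it and has a positive Lyapunov exponent. The corresponding set of pairs $(c_1,c_2)$ is not a Lebesgue null set.
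\end{theorem}

\begin{proof}
In the coordinates $(u,\zeta)$ with $\zeta=v-f_r(u)$, the return map is
\[
(u,\zeta)\mapsto\bigl(f_r(u)+\zeta,\ H(u,v)-f_r(v)\bigr).
\]
For a small fixed $\delta$ and large $m$, the rectangle $I\times[-\delta,\delta]$ lies in $Q$ and contains $T(Q)$. Theorem~\ref{th:return} gives the $C^3$ convergence and the bound on the ratio of Jacobians. Lemma~\ref{lem:mis} gives (W1) and (W2). The theorem of Wang and Young thus applies to $T$. Its conclusions pass to the flow by suspension, because the return time is smooth and positive on $Q$.

Finally, $d\Lambda/dm>0$, so $(r,m)\mapsto(\eps,\Lambda)\mapsto(c_1,c_2)$ is a diffeomorphism onto its image. The last assertion follows from Fubini's theorem.
\end{proof}

\section{First return map with an additional branch}

In this section $f=f_{r_1}$, so that $f(q_2)=0$. The map $f$ sends each of $[q_2,u_c]$ and $[u_c,0]$ onto $[0,q_1]$, and sends $[0,q_1]$ onto their union. This Markov partition is irreducible and itineraries separate points, so periodic points are dense in $K$. The periodic itineraries are the cyclic concatenations of the blocks $10$ and $11$.

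We now place the section inside the folding mechanism, as was done numerically for the R\"ossler system in \cite{MLR}. For $0<\lambda<1$, let
\[
\mathcal Q_\lambda=\bigl\{\theta=\sigma\bigl(m+\Phi^{-1}(\lambda)\bigr)\bigr\}.
\]
Let $\gamma_n$ be the successive values of $U$ on $\mathcal Q_\lambda$. Up to an affine normalisation, they are the successive values of inflation on this section.

\begin{theorem}\label{th:branch}
As $m\to\infty$ and $r\to r_1$, the set of pairs $(\gamma_n,\gamma_{n+1})$ on $\mathcal A$ converges in the Hausdorff distance to the curve
\[
\Gamma=\bigl\{\bigl(g(u),g(f(u))\bigr):u\in K\bigr\},\qquad g(u)=u-\lambda r_1e^u .
\]
For $\lambda$ close enough to $1$, this curve has three branches.
\begin{enumerate}
\item[(i)] An increasing branch $0$ and a decreasing branch $1$ form a unimodal graph.
\item[(ii)] An additional branch $\overline1$ lies strictly below branch $1$, except at their common right end. It is decreasing, except over a final interval of length $\lambda-1-\ln\lambda$.
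\item[(iii)] The transitions are exactly $0\to\overline1$, $\ 1\to0,1$ and $\ \overline1\to0,1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every point of $\Omega$ is an image under $T$, so $s=o(1)$ there. By \eqref{eq:U},
\[
\gamma_n=g(u_n)+o(1),\qquad u_{n+1}=f(u_n)+o(1).
\]
Points of $\Omega$ have infinite backward orbits in $Q$, and an iterate of $f$ maps $I$ onto $K$. Hence $u_n$ is within $o(1)$ of $K$. Conversely, the cycles of $f$ are dense in $K$, and each of them persists by the implicit function theorem. This proves the convergence.

Let $\lambda>1/r_1$. The function $g$ has its maximum at $d=-\ln(\lambda r_1)\in(u_c,0)$. Define $d'\in(0,q_1)$ by $f(d')=d$. The branches $\overline1$, $1$ and $0$ correspond to $[q_2,d]$, $[d,d']$ and $[d',q_1]$ respectively.

On $[d,q_1]$ the function $g$ decreases, while $g\circ f$ increases up to $d'$ and then decreases. This proves (i).

The three intervals have images $[0,q_1]$, $[d,f(d)]$ and $[q_2,d]$. For $\lambda$ near $1$, the point $f(d)$ is near $q_1$ and exceeds $d'$. This proves (iii).

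For $u\in[q_2,d)$, let $\tilde u>d$ satisfy $g(\tilde u)=g(u)$. The largest $\tilde u$ corresponds to $u=q_2$ and tends to $0$ as $\lambda\to1$, while $d'$ has a positive limit. So $\tilde u<d'$ for $\lambda$ near $1$. From $f=g+r_1-(1-\lambda)r_1e^u$ we get $f(u)>f(\tilde u)>d$, and hence $g(f(u))<g(f(\tilde u))$. Finally, on $[q_2,d]$ the function $g$ increases, while $g\circ f$ decreases up to $u_c$ and then increases. As $g(d)-g(u_c)=\lambda-1-\ln\lambda$, this proves (ii).
\end{proof}

The rules in (iii) are those observed in \cite[Section 4.2]{MLR} for the R\"ossler system. As $\lambda\to1$, the additional branch merges into branch $1$.

For finite $m$, however, the layers never disappear. The set $\Omega$ is compact and connected. If a continuous scalar variable were injective on it, or on its image in another section, $\Omega$ would be an arc. A homeomorphism of an arc has no orbit of period $4$, whereas the orbit $(1110)$ persists.

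\section{Template and its implication}

\subsection{Template of the model}

We encode a periodic orbit on $\mathcal P$, with the symbol $0$ for $u<u_c$ and $1$ for $u>u_c$. We call $f_r$ \emph{hyperbolic} if $u_c$ is attracted to a hyperbolic attracting cycle and all other cycles are repelling.

\begin{theorem}\label{th:template}
Assume \eqref{eq:cond}.
\begin{enumerate}
\item[(i)] For large $m$ and every $r\in J$, each finite union of periodic orbits of $\mathcal A$ is isotopic to the closed braid of its sequences $(u_n)$. All linking numbers are given by \eqref{eq:lk}.
\item[(ii)] Fix $k$, $N$ and $\delta>0$. Let $m$ be large and $r$ close to $r_k$. Every finite union of periodic orbits satisfying $|u_n-u_c|\ge\delta$ for all $n$, whatever their periods, is isotopic to the link of $L$ with the same words. So is the union of all orbits of period at most $N$, and these orbits correspond bijectively to the cycles of $f_{r_k}$ of period at most $N$.
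\item[(iii)] Let $f_{\hat r}$ be hyperbolic. For large $m$ and $r$ close to $\hat r$, every finite union of periodic orbits of $\mathcal A$ is carried by $L$.
\item[(iv)] Take any finite set of primitive cyclic words other than $(0)$. The link that they define on $L$ occurs in one of the chaotic attractors of Theorem~\ref{th:chaos}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:braid} and Theorem~\ref{th:return}.

\emph{Parts (ii) and (iii).} Let $f$ be $f_{r_k}$ or $f_{\hat r}$ respectively, and let $\eta$ be the $C^1$ norm of $H(u,v)-f(v)$. Then $\eta$ can be made arbitrarily small, and the sequences $(u_n)$ are $\eta$-pseudo-orbits of $f$. We deform them into cycles of $f$.

In case (ii), let $D=(u_c-\delta,u_c+\delta)$. In case (iii), let $D$ be an open neighbourhood of $u_c$ and of the attracting cycle, with closure in the basin of that cycle. The points whose forward orbit avoids $D$ form a compact set, which is expanding by Ma\~n\'e's theorem. As $\eta\to0$, pseudo-orbits that avoid $D$ accumulate only on this set. There is thus an integer $n_0$ such that, for small $\eta$, every product of $n_0$ consecutive factors $|f'(u_n)|$ along them is at least $2$.

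In case (iii), a periodic pseudo-orbit that meets $D$ stays within $o(1)$ of the attracting cycle. After increasing $n_0$, the same products along it are at most $1/2$.

In both situations, the operator
\[
(\mathcal L\xi)_n=\xi_{n+1}-f'(u_n)\xi_n
\]
is invertible on $\ell^\infty(\mathbb Z)$. The inverse is a geometric series, summed over the future in the first situation and over the past in the second. Its norm is bounded independently of the orbit.

For $0\le\mu\le1$, put $H_\mu(u,v)=\mu H(u,v)+(1-\mu)f(v)$ and
\[
\Psi_\mu(w)_n=w_{n+1}-H_\mu(w_{n-1},w_n).
\]
At the sequence $u=(u_n)$ we have $\Psi_\mu(u)=O(\eta)$, and nearby $D\Psi_\mu(w)=\mathcal L+O(\eta+\|w-u\|)$. By the contraction principle, $\Psi_\mu$ has a unique zero $w^\mu$ in a ball of fixed radius about $u$. This zero is continuous in $\mu$, lies within $O(\eta)$ of $u$, and satisfies $w^1=u$.

By uniqueness, the construction commutes with the shift, so $w^\mu$ is periodic. It is also injective. Indeed, two sequences with the same $w^\mu$ are within $O(\eta)$ of each other, and they coincide by uniqueness at $\mu=1$.

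The deformed family is transverse for $\mu>0$, because $\partial_uH_\mu<0$. It is transverse for $\mu=0$, because two distinct periodic sequences of $f$ never agree at the same index. The braid is therefore isotopic to that of a union of cycles of $f$, and it is carried by $L$. In case (ii) the displacement is less than $\delta$, so the words are unchanged.

The map $f_{r_k}$ has finitely many cycles of period at most $N$. None contains $u_c$, and each persists. Orbits of $T$ of period at most $N$ accumulate only on these cycles. The argument above, with a small enough $\delta$, then gives the last statement of (ii).

\emph{Part (iv).} Let the words have length at most $N$. Each is a cyclic concatenation of blocks $10^j$ with $0\le j<N$. Choose $k$ so large that, at $r=r_k$,
\[
u_c-q_2=e^{r-1}-2r+1>Nr .
\]
Put $S=[u_c,q_1]$. By \eqref{eq:step}, the intervals $\phi^j(S)$ with $0\le j<N$ lie in $f_r(S)=K$. Each block is thus followed by a subinterval of $S$ that $f_r^{j+1}$ maps onto $S$. Every word is consequently followed by a cycle, and this cycle avoids $u_c$ because $u_c$ is not periodic. Apply (ii), with $r$ taken in the set given by Theorem~\ref{th:chaos}.
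\end{proof}

Near $r_1$, the attractor contains the four orbits $(1)$, $(10)$, $(1110)$ and $(111010)$ used in \cite{MLR}, because their itineraries are made of the blocks $10$ and $11$. The itineraries determine the order of the thirteen points. When these are numbered from the inside to the outside, the return map permutes them by the cycles
\[
(7),\qquad(3\ 11),\qquad(2\ 9\ 5\ 12),\qquad(1\ 8\ 6\ 10\ 4\ 13).
\]
Counting inversions in \eqref{eq:lk} gives Table~\ref{tab}. It agrees, signs included, with the table measured in \cite{MLR} at the fitted coefficients.

\begin{table}[htb]
\centering
\caption{Linking numbers in $\mathcal A$ for large $m$ and $r$ near $r_1$.}\label{tab}
\medskip
\begin{tabular}{cccc}
\hline\hline
 &$(1)$&$(10)$&$(1110)$\\
\hline
$(10)$&$-1$&&\\
$(1110)$&$-2$&$-3$&\\
$(111010)$&$-3$&$-5$&$-10$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Interpretation and discussion}

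The proof identifies the role of the exchange rate. It relaxes towards $\eps y$ at the speed $c_1x$. Through the term $b_1z$, this slowly amplifies the clockwise cycle of unemployment and inflation. When normalised unemployment falls slightly below zero, the relaxation becomes an instability and the currency briefly depreciates. Under \eqref{eq:cond}, the depreciation raises unemployment and reduces the amplitude of the cycle. Amplification and depreciation give the terms $r$ and $-re^u$ of the Ricker map.

In \cite{MLR}, the folding is associated with stagflation. Here it takes place at the minimum of unemployment, although the first two equations and the template are the same. The economic location of the chaotic mechanism is thus not determined by these two equations and the template.

The results have three limits. First, the regime is asymptotic. We give no explicit threshold for $m$, and $\mathcal A$ lies within $O(\eps)$ of $(0,a_0/a_3,0)$, so it does not reproduce the amplitude of the data. Second, chaos at the fitted pair $(c_1,c_2)$ remains a numerical observation. Third, at chaotic parameters, long orbits that pass very close to the fold are described by Theorem~\ref{th:template}(i), but we do not prove that they are carried by $L$.

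\section{Conclusion}

With the fitted unemployment and inflation equations and a fast exchange rate, the model of \cite{MLR} reduces to the Ricker map. This reduction proves that almost every trajectory in a trapping region is chaotic, for a non-null set of exchange rate coefficients. It gives an equation for the additional branch, and it replaces six measured linking numbers by a formula valid for all periodic orbits. The attractors realise every finite link of the R\"ossler template that omits the orbit $(0)$. Since only the inequality \eqref{eq:cond} is required of the other eight positive coefficients, these conclusions are robust to errors in their estimation. A natural next step is to verify the hypotheses of Lemma~\ref{lem:braid} at the fitted pair $(c_1,c_2)$ by validated numerics, in suitable coordinates.

\end{document}
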